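# A convex surface whose simple closed geodesics are all short

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth convex surface of positive curvature and area $4\pi$ on which every simple closed geodesic is shorter than $2\pi$. So the sharp inequality $\pi\cdot\operatorname{area}\le\ell_{\max}^2$ of Abbondandolo, Bramham, Hryniewicz and Salomão does not extend from pinched spheres to all convex surfaces.

## 1. Introduction

This note compares the area of a convex surface with the lengths of its simple closed geodesics. Denote by $\ell_{\max}$ the least upper bound of these lengths. A metric on the sphere is called *Zoll* if all its geodesics are simple, closed and of equal length. Every Zoll metric, in particular the round one, satisfies $\ell_{\max}^2=\pi\cdot\operatorname{area}$. We show that Zoll metrics do not minimize $\ell_{\max}$ among convex surfaces of given area.

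**1.1. Theorem.** *There is a smooth closed convex surface $\Sigma\subset\mathbb E^3$ with positive Gauss curvature such that*
$$\operatorname{area}\Sigma=4\pi\qquad\text{and}\qquad \ell_{\max}(\Sigma)<2\pi .$$
*Moreover, $\Sigma$ can be chosen bi-Lipschitz to the unit sphere with constant arbitrarily close to $1$.*

Calabi and Cao [7] proved that $\ell_{\max}\ge2\operatorname{diam}$ on every smooth convex surface. Their area bound then gives $\ell_{\max}^2\ge\frac\pi2\operatorname{area}$, and the recent area bound of Stehlík [11] raises the constant to $\frac6\pi$. Abbondandolo, Bramham, Hryniewicz and Salomão [1] proved the sharp inequalities
$$\ell_{\min}^2\le\pi\cdot\operatorname{area}\le\ell_{\max}^2$$
under the pinching condition $\min K/\max K>(4+\sqrt7)/8$. Here $\ell_{\min}$ is the length of a shortest closed geodesic. Benedetti and Kang [5] proved a local version of both inequalities near any Zoll metric.

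The first inequality fails for general convex surfaces; the standard example, due to Calabi and Croke, is a smoothed doubled equilateral triangle [8]. To our knowledge, it was open whether the second one holds for all convex surfaces. The theorem gives a negative answer. The defect in our example is very small, and we do not determine the optimal constant.

We start with a suitable Zoll sphere and cover one of its belts with fine ripples, keeping the area. A geodesic that runs across the ripples gets shorter. A geodesic that is caught by a crest may get longer. But the crests are slightly bent, so such a geodesic is released in a wrong direction and fails to close up after one turn.

The idea of storing volume on orbits that do not close up after one turn appears in the contact forms of large systolic ratio constructed in [2]. Our task is to achieve this with a Riemannian metric of positive curvature.

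## 2. The tools

### Zoll spheres

Let $(r,\varphi)$ be the spherical coordinates and set $x=\cos r$. Given a smooth odd function $h\colon[-1,1]\to(-1,1)$ with $h(1)=0$, set $q=1+h$ and
$$g_0=q(x)^2dr^2+\sin^2 r\,d\varphi^2 .$$
This is a smooth Zoll metric with geodesics of length $2\pi$; see [6, Chapter 4]. Its area element is $q\,dx\,d\varphi$, so its area is $4\pi$. Its curvature is
$$K_0=\frac{q-xq'}{q^3}.\tag{1}$$

The *Clairaut integral* $C=\langle\dot\gamma,\partial_\varphi\rangle$ is constant along a geodesic $\gamma$. If $\gamma$ has unit speed, then
$$q^2\dot x^2=1-C^2-x^2 .\tag{2}$$
During one period, $x$ runs once up and once down the interval $|x|\le\sqrt{1-C^2}$.

### Trajectories

Let $V<\frac12$ be a smooth function and $g=(1-2V)g_0$. By the Maupertuis–Jacobi principle [3, §45], the geodesics of $g$ are, up to parametrization, the solutions of
$$\nabla_{\dot\gamma}\dot\gamma=-\nabla V,\qquad|\dot\gamma|^2=1-2V .$$
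We call these solutions *trajectories*. Norms, gradients and covariant derivatives always refer to $g_0$. The $g$-length of a trajectory is
$$\ell(\gamma)=\int(1-2V)\,d\tau=\int\left(\tfrac12|\dot\gamma|^2+\tfrac12-V\right)d\tau .\tag{3}$$

### Convex surfaces

We need two classical results; see [10] and [13] respectively.

**2.1. Realization theorem.** *Every smooth metric of positive curvature on the sphere is isometric to a smooth closed convex surface in $\mathbb E^3$.*

**2.2. Toponogov's theorem.** *On a smooth sphere with curvature at least $k>0$, every simple closed geodesic has length at most $2\pi/\sqrt k$.*

## 3. An accelerating wave

The shape of the ripples comes from a statement about a particle on the line.

**3.1. Lemma.** *There are smooth functions $a,Y\colon\mathbb R\to\mathbb R$, with $a>0$ on $(0,1)$ and $a=0$ elsewhere, such that the potential*
$$U(t,y)=a(t)\cos(y-Y(t))$$
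*has the following property. If $\ddot y=-U_y(t,y)$ and $\dot y(0)=\dot y(1)=p$, then*
$$\int_0^1\left[\tfrac12(\dot y-p)^2-U(t,y)\right]dt<0 .\tag{4}$$

We will switch on a short wave, accelerate it, and switch it off. A particle trapped in a trough is carried along, so it cannot recover its initial velocity. In the theory of accelerators this is known as a moving bucket [12]. For the other particles the integral is found by averaging; we describe the limit by invariant measures, as in [4].

*Proof.* Fix smooth functions $a$, $v$ and $Y$ as follows.

- The function $a$ is positive on $(0,1)$ and zero elsewhere. It is nondecreasing on $[0,\frac13]$, equals $1$ on $[\frac13,\frac23]$, and is nonincreasing on $[\frac23,1]$.
- The function $v=\dot Y$ equals $0$ for $t\le\frac13$, strictly increases on $[\frac13,\frac23]$, and equals $3$ for $t\ge\frac23$.

It is sufficient to show that
$$U_\lambda=a(t)\cos\frac{y-Y(t)}\lambda$$
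has the required property for some $\lambda>0$. Indeed, then so does $U(t,y)=\lambda^{-2}U_\lambda(t,\lambda y)$.

Assume the contrary. Then for a sequence $\lambda\to0$ there are solutions with $\dot y(0)=\dot y(1)=p$, where $p$ depends on $\lambda$, for which the integral (4) is nonnegative. Set
$$\xi=(y-Y)/\lambda,\qquad\eta=\dot y-v,\qquad E=\tfrac12\eta^2+a\cos\xi .$$
Then
$$\lambda\dot\xi=\eta,\qquad\lambda\dot\eta=a\sin\xi-\lambda\dot v,\qquad\dot E=\dot a\cos\xi-\dot v\eta .\tag{5}$$
In particular, the functions $\sqrt{E+2}$ are uniformly Lipschitz. Passing to a subsequence, we get one of two cases.

*Case 1: $|p|\to\infty$.* Here $\eta=p+O(1)$. For a fixed smooth function $f(t)$ and integers $k\ge0$, $m\ne0$, we have
$$\int_0^s f\,\eta^{-k}e^{im\xi}\,dt=o(|p|^{-k-1})\tag{6}$$
uniformly in $s\in[0,1]$. To see this, write $e^{im\xi}=\frac{\lambda}{im\eta}\frac d{dt}e^{im\xi}$ and integrate by parts, using $\lambda\dot\eta=O(1)$.

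The function $D=E-\frac12(p-v)^2$ vanishes at $t=0$, and
$$\dot D=\dot a\cos\xi-\dot v(\dot y-p),\qquad \dot y-p=\frac{2(D-a\cos\xi)}{\eta+p-v}.$$
By (6) and Grönwall's inequality, $D=O(1/|p|)$. Hence $\dot y-p=-a\cos\xi/p+O(p^{-2})$, and
$$\int_0^1\tfrac12(\dot y-p)^2dt=\frac1{4p^2}\int_0^1a^2dt+o(p^{-2}).$$
Integrating by parts and applying (6), we also get
$$\begin{aligned}\int_0^1a\cos\xi\,dt&=\int_0^1\frac{a^2\sin^2\xi}{\eta^2}\,dt-\lambda\int_0^1\left(\frac{\dot a}\eta+\frac{a\dot v}{\eta^2}\right)\sin\xi\,dt\\&=\frac1{2p^2}\int_0^1a^2dt+o(p^{-2}).\end{aligned}$$
So the integral (4) is eventually negative, a contradiction.

*Case 2: $p$ converges.* Now $\eta$ is uniformly bounded, and we can assume that $E$ converges uniformly to a Lipschitz function. Keep the letters $p$ and $E$ for the limits. We can also assume that the images of $dt$ under the maps $t\mapsto(t,\xi\bmod2\pi,\eta)$ converge weakly to a measure $m_t\,dt$, where the $m_t$ are probability measures. Denote by $\langle\cdot\rangle$ the integral with respect to $m_t$.

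For almost all $t$, the measure $m_t$ is supported on the level set $\frac12\eta^2+a(t)\cos\xi=E(t)$. It is invariant under the pendulum flow $\xi'=\eta$, $\eta'=a(t)\sin\xi$ with $t$ frozen. The latter follows by passing to the limit in the identity $\int\lambda\frac d{dt}f(t,\xi,\eta)\,dt=0$ for compactly supported test functions $f$. There are three possibilities.

- If $E<a$, then $\xi$ is a single-valued function on the level set, and so $\langle\eta\rangle=0$.
- If $E=a$, then $m_t$ is concentrated at $(0,0)$, the only recurrent point of the level set.
- If $E>a$, then the level set consists of two closed orbits. Passing to a subsequence, we can assume that the sign $\sigma$ of $\eta$ stabilizes on each component of $\{E>a\}\subset[0,1]$. Then $m_t$ is proportional to $d\xi/|\eta|$ on the orbit with this sign.

For $E\ge a$, set
$$I=\frac1{2\pi}\int_0^{2\pi}\sqrt{2(E-a\cos\xi)}\,d\xi .$$
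Note that $I=\frac4\pi\sqrt a$ if $E=a$. By (5), $\dot E=\dot a\langle\cos\xi\rangle-\dot v\langle\eta\rangle$ almost everywhere. It follows that, almost everywhere on $\{E>a\}$,
$$\dot I=-\sigma\dot v\qquad\text{and}\qquad\langle\eta^2\rangle=\sigma I\langle\eta\rangle .\tag{7}$$
Further,
$$\tfrac d{dt}(E-a)=\dot a\,(\langle\cos\xi\rangle-1)-\dot v\langle\eta\rangle .$$
Thus $E-a$ is nonincreasing on the first third of $[0,1]$ and nondecreasing on the last third. On the middle third, $\min\{E-a,0\}$ is constant.

Let us show that the set $Q=\{E\le a\}$ is empty or an interval. Otherwise, some component of $\{E>a\}$ has both ends in $Q$. By the monotonicity above, it lies in the middle third. Then $I=\frac4\pi$ at both its ends, which contradicts (7) since $v$ strictly increases.

So each component of $\{E>a\}$ contains $0$ or $1$, and at that point $v+\sigma I=p$. By (7),
$$p-v=\sigma I\quad\text{outside }Q.\tag{8}$$

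Suppose $Q=[t_1,t_2]$. Then the function $\frac4\pi\sqrt a-|p-v|$ vanishes at $t_1$ and $t_2$. This follows from (8) by continuity; if $t_i$ is $0$ or $1$, use that $E=\frac12(p-v)^2$ there. This function is first nondecreasing and then nonincreasing, so it is nonnegative on $Q$.

If $E<a$ somewhere, then $E<a$ on the whole middle third. In this case $v(t_1)=0$ and $v(t_2)=3$. Hence $|p|\le\frac4\pi$ and $|p-3|\le\frac4\pi$, which is impossible.

We conclude that $E\ge a$ and $|p-v|\le I$ on all of $[0,1]$. By the Cauchy–Schwarz inequality, $I^2<2E$ on $(0,1)$. Finally, the integrand in (4) equals
$$\eta(\eta+v-p)+\tfrac12(p-v)^2-E .$$
The first term has zero $m_t$-average: on $Q$ because $\eta=0$, and outside $Q$ by (7) and (8). So the integrals (4) converge to
$$\int_0^1\left[\tfrac12(p-v)^2-E\right]dt<0,$$
a contradiction. ∎

## 4. Spare curvature

The ripples will change the curvature by a definite amount, however fine they are. We need a Zoll sphere that can afford this.

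Given $0<\rho<\frac14$ and $\frac12<\zeta<1$, consider the open belt
$$B=\{\rho/2<x<\zeta\rho\},$$
and set
$$J=\sqrt{\rho^2-x^2},\qquad\theta=\int_{\rho/2}^{\zeta\rho}\frac{q\,dx}{J^3}.$$

**4.1. Lemma.** *For any $M$, one can choose $\zeta$, $\rho$ and $h$ so that $K_0>0$ everywhere and*
$$K_0\,\theta^2J^4>M\quad\text{on }\bar B .$$
*In addition, $g_0$ can be made arbitrarily close to the round metric in the bi-Lipschitz sense.*

*Proof.* Choose $\zeta$ so that $L=\operatorname{artanh}\zeta-\operatorname{artanh}\frac12$ satisfies $L^2>M$. Set $\mu=\sqrt{1-\zeta^2}$ and $R=2\zeta/\mu^2$. Choose a smooth function $m\colon[0,\infty)\to(0,2)$ that equals $1$ near $0$ and on $[R,\infty)$, and satisfies
$$m(z)=\frac\mu{\sqrt{1-z^2}}\ \text{ on }[\tfrac12,\zeta],\qquad\int_\zeta^R\frac{m(z)}{z^2}\,dz=\frac1R .$$
This is possible since $0<\frac1R<2(\frac1\zeta-\frac1R)$. Define $H$ by
$$1+H(z)=z\int_z^\infty\frac{m(s)}{s^2}\,ds .$$
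Then $|H|<1$ and $|H-zH'|=|m-1|<1$. The function $H$ is linear near $0$ and vanishes on $[R,\infty)$. On $[\frac12,\zeta]$ we have $1+H=\mu\sqrt{1-z^2}$.

Extend $H$ to an odd function and set $h(x)=H(x/\rho)$, where $\rho<1/R$. By (1), $K_0>0$. On $\bar B$ we have $q=\mu J/\rho$. Therefore
$$K_0J^4=\rho^4/\mu^2,\qquad\theta=\mu L/\rho^2,$$
and so $K_0\theta^2J^4=L^2$.

Let $s$ be the distance from the north pole, so $g_0=ds^2+\sin^2r\,d\varphi^2$. Since $h$ is odd, $s=r$ outside the zone $|x|\le R\rho$. Inside this zone, $\sin r/\sin s\to1$ uniformly as $\rho\to0$. This proves the last statement. ∎

## 5. Ripples

Fix $U$ as in Lemma 3.1, and then $g_0$ as in Lemma 4.1 with $M=\max a$. By the realization theorem (2.1), we may regard $g_0$ as the metric of a surface in $\mathbb E^3$.

### A field of geodesics

Set $c=\sqrt{1-\rho^2}$. The zone $|x|<\rho$ is foliated by geodesics with Clairaut integral $c$ along which $x$ increases. Let $e$ be their unit tangent field. By (2), these geodesics are the level lines of the angle-valued function
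$$\psi=\varphi-\int\frac{c\,q\,dx}{(1-x^2)J}.$$
Direct calculation shows that $\nu=J\nabla\psi$ is a unit vector, and
$$e(x)=J/q,\qquad\partial_\varphi=c\,e+J\nu .\tag{9}$$
Since the level lines are geodesics, $\operatorname{Hess}\psi(e,e)=0$. Hence there is a smooth 1-form $\beta$ such that
$$\operatorname{Hess}\psi(X,X)=\beta(X)\,d\psi(X),\qquad\beta(e)=-2e(J)/J .\tag{10}$$

### The metric

The role of time in Lemma 3.1 will be played by the function
$$t(x)=\frac1\theta\int_{\rho/2}^x\frac{q\,dx}{J^3}.$$
It grows from $0$ to $1$ across $B$, and $e(t)=1/(\theta J^2)$. In $B$, set
$$u(x,y)=\frac{U(t(x),y)}{\theta^2J^2},\qquad b(x)=\frac{a(t(x))}{\theta^2J^2}.$$
Extended by zero, these functions are smooth. Note that $u$ is a sinusoid in $y$ with amplitude $b$.

The geodesics that miss $B$ will be shortened by the function $w=1-3x^2$. Fix $\kappa>0$ so that
$$\int_{\gamma_0}\left(\tfrac14b^2+\kappa w\right)ds>0\quad\text{for every closed }g_0\text{-geodesic }\gamma_0 .\tag{11}$$
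Any small $\kappa$ will do. Indeed, if $\gamma_0$ stays in the zone $|x|\le\frac12$, then $w>0$ on it. Otherwise it crosses the whole belt $B$, which gives a uniform positive lower bound for $\int b^2ds$.

For a large integer $N$, set $\varepsilon=1/N$ and
$$V=\varepsilon^2u(x,N\psi)+\kappa\varepsilon^4w(x),\qquad g_N=(1-2V)g_0 .$$
Further, $u$ and its partial derivatives are evaluated at $(x,N\psi)$. The symbols $O$ and $o$ refer to $N\to\infty$, with all previous choices fixed.

Both terms of $V$ have zero mean, so $g_N$ has area $4\pi$. The curvature of $g_N$ is
$$\frac{K_0-\frac12\Delta\log(1-2V)}{1-2V}=K_0+\frac{u_{yy}}{J^2}+O(\varepsilon),$$
where the middle term is present only in $B$. That term is at most $M/(\theta^2J^4)$ in absolute value. So for large $N$, the curvature has a positive lower bound independent of $N$.

### Crossing the ripples

For a trajectory $\gamma$ in $B$, set $\eta=d\psi(\dot\gamma)$. By (10),
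$$\dot\eta=\beta(\dot\gamma)\eta-\varepsilon u_y/J^2+O(\varepsilon^2).\tag{12}$$
If $|\eta|$ is much larger than $\varepsilon$, then the force oscillates rapidly along $\gamma$. The next claim is a version of Kapitza's computation of the motion in such a field [9, §30].

**5.1. Claim.** *Let $\gamma=\gamma_N$ be trajectories, defined on time intervals of bounded length, with both ends outside $B$. Suppose $|\eta|\ge d$ whenever $\gamma\in B$, where $d=d_N\le1$ and $\varepsilon/d\to0$. Let $\gamma_0$ be the unit-speed $g_0$-geodesic with the same initial point and direction as $\gamma$. Set $\delta=\varepsilon^2/d$, and set $Z=\varepsilon^2u\nabla\psi/\eta$ in $B$ and $Z=0$ elsewhere. Then, uniformly in time,*
$$\gamma-\gamma_0=o(\delta),\qquad\dot\gamma-\dot\gamma_0=-Z+o(\delta).\tag{13}$$
*Furthermore,*
$$\int\varepsilon^2u\,d\tau=\int|Z|^2d\tau+o(\delta^2)=\varepsilon^4\int\frac{b^2}{2J^2\eta^2}\,d\tau+o(\delta^2).\tag{14}$$

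*Proof.* Let us write $\mathcal R_k$ for any finite sum of terms
$$f(\gamma,\dot\gamma)\,\eta^{-k}e^{imN\psi}.$$
Here $m\ne0$ is an integer, and $f$ is a smooth scalar or vector function on the tangent bundle that vanishes outside $B$ and does not depend on $N$.

By (12),
$$\tfrac d{d\tau}(f\eta^{-k-1})=f_1\eta^{-k-1}+O(\varepsilon d^{-k-2}),$$
where $f_1$ is a function of the same type as $f$. Since $\frac d{d\tau}e^{imN\psi}=imN\eta\,e^{imN\psi}$, integration by parts gives
$$\int\mathcal R_k\,d\tau=O(\varepsilon d^{-k-1})\quad\text{over any subinterval.}\tag{15}$$
Over the whole interval there are no boundary terms, and we can apply (15) to the term with $f_1$. This gives
$$\int\mathcal R_k\,d\tau=O(\varepsilon^2d^{-k-2})\quad\text{over the whole interval.}\tag{16}$$

In $\mathbb E^3$, the equation of motion is $\ddot\gamma=\mathrm{II}(\dot\gamma,\dot\gamma)-\nabla V$, where $\mathrm{II}$ is the vector-valued second fundamental form. We have $Z=\varepsilon^2\mathcal R_1$ and, using (12),
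$$\begin{aligned}\nabla V&=\varepsilon u_y\nabla\psi+\varepsilon^2\mathcal R_1+O(\varepsilon^4),\\ \dot Z&=\varepsilon u_y\nabla\psi+\varepsilon^2\mathcal R_1+O(\varepsilon^3/d^2).\end{aligned}$$
Therefore the tangent vector $X=\dot\gamma+Z$ satisfies
$$\dot\gamma=X+\varepsilon^2\mathcal R_1,\qquad\dot X=\mathrm{II}(X,X)+\varepsilon^2\mathcal R_1+O(\varepsilon^3/d^2).$$
By (15), the pair $(\gamma,X)$ solves the integral form of the geodesic equation with error $O(\varepsilon^3/d^2)=o(\delta)$. Its initial value is $O(\varepsilon^4)$-close to that of $(\gamma_0,\dot\gamma_0)$. Now (13) follows from Grönwall's inequality.

Next, $u=-u_{yy}$. Integrating by parts and applying (12), we get
$$\begin{aligned}\int\varepsilon^2u\,d\tau&=\varepsilon^3\int\left(\frac{u_{xy}\dot x}\eta-\frac{u_y\dot\eta}{\eta^2}\right)d\tau\\&=\varepsilon^4\int\frac{u_y^2}{J^2\eta^2}\,d\tau+\varepsilon^3\int\mathcal R_1\,d\tau+O(\varepsilon^5/d^2).\end{aligned}$$
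By (16), the last two terms are $O(\varepsilon^5/d^3)=o(\delta^2)$.

Finally, $|Z|^2=\varepsilon^4u^2/(J\eta)^2$. Both $u^2/(J\eta)^2$ and $u_y^2/(J\eta)^2$ have the form $b^2/(2J^2\eta^2)+\mathcal R_2$. So (14) follows from (15). ∎

## 6. Closed geodesics

*Proof of Theorem 1.1.* We know that for large $N$ the metric $g_N$ has positive curvature and area $4\pi$, and that $g_N\to g_0$ uniformly. By the realization theorem (2.1) and Lemma 4.1, it remains to show that $\ell_{\max}(g_N)<2\pi$ for large $N$.

Assume the contrary. Then for a sequence $N\to\infty$ there are simple closed trajectories $\gamma=\gamma_N$ with
$$\ell(\gamma)>2\pi-\varepsilon^5 .\tag{17}$$
By Toponogov's theorem (2.2), their least periods $T$ are bounded. Since $\nabla V\to0$, we can assume that $\gamma$ converges in $C^1$ to a $g_0$-geodesic $\gamma_\infty$ traversed $n\ge1$ times. A thin neighborhood of $\gamma_\infty$ is an annulus, and a simple closed curve goes around an annulus at most once. Hence $n=1$ and $T\to2\pi$.

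Let $d$ be the largest number in $[0,1]$ such that $|\eta|\ge d$ whenever $\gamma\in B$. Passing to a subsequence, we get one of two cases.

### The geodesic runs across the ripples

Suppose $d/\varepsilon\to\infty$. Since $\gamma_\infty$ meets the equator, we can start $\gamma$ outside $B$ and apply Claim 5.1 on $[0,T]$. As $\gamma$ is closed, (13) implies $T=2\pi+o(\delta)$.

Set $\gamma_1(\tau)=\gamma_0(2\pi\tau/T)$ and $W=\gamma-\gamma_1$. Then $W$ is $T$-periodic, $W=o(\delta)$ and $\dot W=-Z+o(\delta)$. By (3),
$$\ell(\gamma)=\frac T2+\frac{2\pi^2}T-\int\langle\ddot\gamma_1,W\rangle\,d\tau+\int\left(\tfrac12|\dot W|^2-V\right)d\tau .$$
The first two terms add up to $2\pi+o(\delta^2)$. The vector $\ddot\gamma_1$ is normal to the surface and $W$ is a chord, so $\langle\ddot\gamma_1,W\rangle=O(|W|^2)$. Applying (14), we get
$$\frac{2\pi-\ell(\gamma)}{\varepsilon^4}=\int\left(\frac{b^2}{4J^2\eta^2}+\kappa w\right)d\tau+o(d^{-2}).\tag{18}$$

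We can assume that $d$ converges. Suppose its limit is positive. Since $|J\eta|\le|\dot\gamma|\to1$, the right-hand side of (18) has a positive lower limit by (11).

Suppose $d\to0$. Then $\gamma_\infty$ is tangent to $\pm e$ at a point of $\bar B$, so it crosses the whole belt along a level line of $\psi$. By (12), $\dot\eta=O(|\eta|)$ in $B$. Hence $\eta=O(d)$ during the corresponding passage of $\gamma$. The right-hand side of (18) is then at least $\mathrm{const}\cdot d^{-2}$ with a positive constant.

Both conclusions contradict (17).

### The geodesic runs along the ripples

Suppose $d=O(\varepsilon)$. Reversing time if necessary, we can assume that $\gamma_\infty$ crosses $B$ upward along $e$. Let $[0,\tau_1]$ be the time interval of the corresponding passage of $\gamma$. By (12), $\eta=O(\varepsilon)$ on it.

Choose a real-valued lift $y=N\psi(\gamma)$ on $[0,\tau_1]$ with $y(0)\in[0,2\pi]$. By (10) and (12), a subsequence of these functions converges in $C^1$ to a solution of
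$$\tfrac d{d\tau}(J^2\dot y)=-u_y$$
along $\gamma_\infty$. In the variable $t$, for which $d\tau=\theta J^2dt$, this equation reads $y_{tt}=-U_y$. From now on, $y$ denotes the limit. By (9), the Clairaut integral of $\gamma$ satisfies
$$C=c+J^2\eta+O(\varepsilon^2)=c+\varepsilon y_t/\theta+o(\varepsilon)\quad\text{on }[0,\tau_1].\tag{19}$$

On the remaining interval $[\tau_1,T]$, the trajectory crosses $B$ once, downward. On the downward passage of $\gamma_\infty$ we have $\eta=2\dot\varphi>0$. So Claim 5.1 applies to $\gamma|_{[\tau_1,T]}$ with a fixed positive constant in place of $d$. We obtain a $g_0$-geodesic $\gamma_0$, tangent to $\gamma$ at time $\tau_1$, such that
$$\gamma(T)=\gamma_0(T)+o(\varepsilon^2),\qquad\dot\gamma(T)=\dot\gamma_0(T)+o(\varepsilon^2).\tag{20}$$
By (3) and (14),
$$\ell(\gamma|_{[\tau_1,T]})=T-\tau_1+O(\varepsilon^4).\tag{21}$$

Let $c'$ be the Clairaut integral of $\gamma_0$. Both $C(\tau_1)$ and $C(0)=C(T)$ equal $c'+o(\varepsilon^2)$. Comparing with (19), we see that $y_t$ takes the same value $p$ at $t=0$ and at $t=1$, and
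$$c'=c+\varepsilon p/\theta+o(\varepsilon).$$

Let $e'$ be the unit field near $\bar B$ tangent to the upward geodesics with Clairaut integral $c'$. Its dual 1-form is closed, since it has the form $c'd\varphi+f(x)\,dx$. The arc $\gamma_0|_{[T-2\pi,\tau_1]}$ is an integral curve of $e'$. It is close to $\gamma|_{[0,\tau_1]}$ and has the same end. By (20), the starting points of these arcs are $o(\varepsilon^2)$ apart. Therefore
$$\int_0^{\tau_1}\langle\dot\gamma,e'\rangle\,d\tau=\tau_1-T+2\pi+o(\varepsilon^2).$$
Together with (3) and (21), this gives
$$\ell(\gamma)=2\pi+\int_0^{\tau_1}\left(\tfrac12|\dot\gamma-e'|^2-V\right)d\tau+o(\varepsilon^2).$$

The $e$-components of $\dot\gamma$ and $e'$ are both $1+O(\varepsilon^2)$. So, by (9) and (19),
$$\dot\gamma-e'=\frac{C-c'}J\,\nu+O(\varepsilon^2)=\varepsilon\,\frac{y_t-p}{\theta J}\,\nu+o(\varepsilon).$$
Changing the variable to $t$, we arrive at
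$$\ell(\gamma)=2\pi+\frac{\varepsilon^2}\theta\int_0^1\left[\tfrac12(y_t-p)^2-U(t,y)\right]dt+o(\varepsilon^2).$$
By Lemma 3.1, the integral is negative. This contradicts (17). ∎
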